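# Hypercontractivity beyond Nelson's time from two opposite Knothe maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short calculus proof of Nakamura and Tsuji's reverse hypercontractivity inequality for centered functions, including its equality case. We transport the Gaussian measure by two triangular maps, taken in opposite coordinate orders, and apply Jensen's inequality. The argument reaches the optimal exponent directly. It does not use the Blaschke–Santaló inequality, which follows from it. We also give short proofs of the other two main results of their paper, one of them with a better constant.

## 1. Results and earlier work

Let $\gamma$ denote the standard Gaussian measure on $\mathbb R^n$, and also its density. Let $X,Z$ be independent with law $\gamma$. For $s>0$ put
$$P_sf(x)=\mathbb E f\big(e^{-s}x+\sqrt{1-e^{-2s}}\,Z\big),\qquad \|h\|_q=\Big(\int h^q\,d\gamma\Big)^{1/q}.$$
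We use the conventions $0\cdot\infty=0$ and $\infty^q=0$ for $q<0$.

### The main theorem

**Theorem 1.** *Let $s>0$, $p=1-e^{-2s}$ and $1-e^{2s}\le q<0$. Let $f\ge0$ satisfy $0<\int(1+|x|)f\,d\gamma<\infty$ and $\int xf\,d\gamma=0$. Then*
$$\big\|P_s[f^{1/p}]\big\|_q\ \ge\ \Big(\int f\,d\gamma\Big)^{1/p}.\tag{1}$$
*If $q>1-e^{2s}$, in particular if $q=-p$, equality holds if and only if $f$ is constant almost everywhere.*

For this $p$, Borell's reverse hypercontractivity [Bo] covers only $q\ge0$. The case $q=-p$, with its equality statement, is the theorem of Nakamura and Tsuji [NT1, Theorems 1.7 and 2.1(2)]. The earlier approaches known to me are as follows.

- **The original proof** [NT1] uses the Yao–Yao partition theorem, the Prékopa–Leindler inequality with Dubuc's equality cases, and Wang's Harnack inequality.
- **Through Santaló's inequality.** The shortest earlier route to (1) for $q=-p$ combines Wang's inequality with the functional Santaló inequality [AKM], which then carries the difficulty. The latter has short proofs by induction and Prékopa–Leindler [L1], and by stochastic calculus (Courtade–Fathi–Mikulincer [CFM], simplified by Lehec [L2]). Lehec leaves open whether the stochastic method extends to the centered reverse Brascamp–Lieb inequalities, the family to which (1) belongs.
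- **Heat flow.** The optimal exponent $q=1-e^{2s}$ was reached by Nakamura and Tsuji [NT2] for even $f$, and by Cordero-Erausquin, Fradelizi and Langharst [CFL] for centered $f$. The first proof uses flow monotonicity together with the Brascamp–Lieb variance and Cramér–Rao inequalities. The second also needs a theory of Santaló points for a double Laplace transform.
- **Gaussian saturation.** General principles for related inverse Brascamp–Lieb and Santaló inequalities are proved in [NT3, NT4, CW].

**What is new in Theorem 1 is the proof** (Section 2). It uses an explicit change of variables, one Gaussian integration by parts, the inequality $t\ge1+\log t$, and Jensen's inequality. The equality case needs in addition only the injectivity of the Laplace transform. We do not discuss equality at the endpoint $q=1-e^{2s}$, which lies outside the theorem of [NT1].

The triangular maps are those of Knothe [Kn] and Rosenblatt [Ro]. Proving sharp inequalities by transport from Gaussians follows Barthe [Ba] and Rioul [Ri]. Reversing the coordinate order in the second map is a finite-dimensional analogue of the time reversal in [CFM].

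### The other main statements of [NT1]

The following results are not needed for Theorem 1. The first is its uncentered form.

**Theorem 2.** *Let $p=1-e^{-2s}$, $f\ge0$ and $0<\int f\,d\gamma<\infty$. Then*
$$\big\|P_s[f^{1/p}]\big\|_{-p}^{\,p}\ \ge\ \inf_{c\in\mathbb R^n}e^{|c|^2/2}\int f(x+e^{-s}c)\,d\gamma(x).$$
*Equality holds if and only if $f(x)=Ce^{b\cdot x}$ a.e., for some $C>0$ and $b\in\mathbb R^n$.*

The inequality is [NT1, Theorem 2.1(1)]. The equality statement corrects the one given there, which lists only constants.

**Theorem 3.** *Let $0<p<1$ and $q\ne0$ satisfy $q-1=(p-1)e^{2s}$. Let $\beta\ge1$, and suppose that $\beta_{s,p}:=1+(\beta-1)\frac qp e^{-2s}>0$. Let $f>0$ be such that $\log f$ and $\frac12(1-\frac1\beta)|x|^2-\log f$ are convex. Then*
$$\big\|P_s[f^{1/p}]\big\|_q\le \beta^{\frac n2(1-\frac1p)}\,\beta_{s,p}^{-\frac n2(1-\frac1q)}\Big(\int f\,d\gamma\Big)^{1/p}.$$
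*Equality holds when $\log f=\frac12(1-\frac1\beta)|x|^2$.*

This is [NT1, Theorems 1.9 and 3.1]. When $\beta_{s,p}\le0$, the constant in their Theorem 3.1 is infinite. Like theirs, our proof uses a flow and a variance inequality. It replaces their Fokker–Planck closure identity, imported from an earlier paper, by a two-line computation, and it treats both signs of $q$ at once.

For the last result, $\psi^*$ denotes the Legendre transform and $\|\cdot\|_K$ the gauge of $K$.

**Theorem 4.** *Let $0<\kappa\le1$, and let $\psi:\mathbb R^n\to\mathbb R$ be such that $\psi-\frac\kappa2|x|^2$ and $\psi^*-\frac\kappa2|x|^2$ are convex. Then*
$$\int e^{-\psi}dx\int e^{-\psi^*}dx\ \ge\ (2\pi)^n\Big(\frac{4\kappa}{(1+\kappa)^2}\Big)^n.$$
*In particular, let $n\ge2$ and let $K$ be a convex body with $0$ in its interior. Suppose that $\nabla^2\frac12\|\cdot\|_K^2\ge\kappa\Lambda^{-1}$ and $\nabla^2\frac12\|\cdot\|_{K^\circ}^2\ge\kappa\Lambda$ on the unit sphere, for some positive definite $\Lambda$. Then*
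$$|K||K^\circ|\ge\Big(\frac{4\kappa}{(1+\kappa)^2}\Big)^n|B_2^n|^2.$$

In [NT1, Theorem 1.3] the factor is $(\kappa^2e^{1-\kappa^2})^{n/2}$, obtained from Theorem 3 by vanishing viscosity. Our proof is one application of Cauchy–Schwarz. Our factor is strictly larger for $\kappa<1$, because $\frac{1+\kappa}2<e^{(\kappa-1)/2}$ gives
$$\frac{4\kappa}{(1+\kappa)^2}>\kappa e^{1-\kappa}>\kappa e^{(1-\kappa^2)/2}.$$
The announced solution of Mahler's conjecture [O] does not contain this bound, which tends to the value for the ball as $\kappa\to1$.

## 2. Proof of Theorem 1

Put $\rho=e^{-s}$, so that $p=1-\rho^2$. Let $X_r=rX+\sqrt{1-r^2}\,Z$ and $Y=X_\rho$. The pair $(X,Y)$ has density
$$C_\rho\big(\gamma(x)\gamma(y)e^{\rho x\cdot y}\big)^{1/p},\qquad C_\rho=(2\pi)^{n/p-n}p^{-n/2}.$$
For $F,G\ge0$ define
$$\mathcal I(F,G)=C_\rho\iint\big(F(x)G(y)e^{\rho x\cdot y}\big)^{1/p}\,dx\,dy.$$
Then
$$\mathcal I(f\gamma,g\gamma)=\mathbb E\big[f(X)^{1/p}g(Y)^{1/p}\big]=\int g^{1/p}\,P_s[f^{1/p}]\,d\gamma.\tag{2}$$

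**Proposition.** *Let $F,G\ge0$ have finite positive mass and finite first moments, with barycenters $b_F=\int xF/\int F$ and $b_G=\int xG/\int G$. Then*
$$\mathcal I(F,G)^p\ \ge\ e^{\rho\, b_F\cdot b_G}\int F\int G.\tag{3}$$

*Proof.* Write $F=f\gamma$ and $G=g\gamma$. By truncation we may assume that $f,g$ are bounded. With standard mollifiers $\eta_j$, the functions $(f*\eta_j+1/j)\mathbf 1_{[-j,j]^n}$ are then uniformly bounded and tend to $f$ a.e., and likewise for $g$. By (2) and dominated convergence, both sides of (3) pass to the limit. After normalizing, we may therefore assume that $F,G$ are probability densities that are smooth and positive on a closed cube $Q$ and vanish outside it.

**Step 1: two triangular maps.** Let $F_i$ be the marginal density of the first $i$ coordinates under $F$, with $F_0=1$. Put
$$U_i(y)=\frac{\int_{-\infty}^{y_i}F_i(y_1,\dots,y_{i-1},t)\,dt}{F_{i-1}(y_1,\dots,y_{i-1})},\qquad y\in Q.$$
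As a function of $y_i$, this increases from $0$ to $1$ with derivative $F_i/F_{i-1}>0$. So $U$ is a triangular diffeomorphism of $Q$ onto $[0,1]^n$, with Jacobian $F$.

Let $\Phi$ be the standard normal distribution function, and set $S(x)=U^{-1}(\Phi(x_1),\dots,\Phi(x_n))$. Construct $T$ from $G$ in the same way, **with the coordinates in the opposite order**. Then $S,T$ are diffeomorphisms from $\mathbb R^n$ onto the interior of $Q$, with bounded first derivatives. Moreover:

- $S_i$ depends only on $x_1,\dots,x_i$, and $\partial_iS_i>0$;
- $T_i$ depends only on $x_i,\dots,x_n$, and $\partial_iT_i>0$;
- the Jacobians $J_S=\prod_i\partial_iS_i$ and $J_T=\prod_i\partial_iT_i$ satisfy $(F\circ S)J_S=(G\circ T)J_T=\gamma$.

By the last property, $\mathbb ES(X)=b_F$ and $\mathbb ET(X)=b_G$, and $\log J_S,\log J_T\in L^1(\gamma)$. Put
$$\ell=\mathbb E\log J_S(X)+\mathbb E\log J_T(X).$$

**Step 2: their covariance.** The vectors $\nabla S_i(x)$ and $\nabla T_i(y)$ can both be nonzero only in coordinate $i$. Since $t\ge1+\log t$, for all $x,y$ we have
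$$\sum_i\nabla S_i(x)\cdot\nabla T_i(y)=\sum_i\partial_iS_i(x)\,\partial_iT_i(y)\ \ge\ n+\log J_S(x)+\log J_T(y).$$
Hence, for $0\le r\le\rho$,
$$\frac d{dr}\,\mathbb E\big[S(X)\cdot T(X_r)\big]=\sum_i\mathbb E\big[\nabla S_i(X)\cdot\nabla T_i(X_r)\big]\ \ge\ n+\ell.$$
The equality is the classical Gaussian covariance formula. To check it, let $W=\sqrt{1-r^2}\,X-rZ$, a standard Gaussian vector independent of $X_r$. Then $\frac d{dr}X_r=W/\sqrt{1-r^2}$ and $X=rX_r+\sqrt{1-r^2}\,W$, and one integrates by parts in $W$.

Since $X_0=Z$ is independent of $X$, integration over $0\le r\le\rho$ gives
$$\mathbb E\big[S(X)\cdot T(Y)\big]\ \ge\ b_F\cdot b_G+\rho n+\rho\ell.\tag{4}$$

**Step 3: Jensen's inequality.** Change variables by $S$ and $T$ in $\mathcal I(F,G)$. Since $1-1/p=-\rho^2/p$,
$$\begin{aligned}\mathcal I(F,G)&=C_\rho\iint\big(\gamma(x)\gamma(y)e^{\rho S(x)\cdot T(y)}\big)^{1/p}\big(J_S(x)J_T(y)\big)^{1-1/p}\,dx\,dy\\&=\mathbb E\exp\Big(\frac\rho p\Big[S(X)\cdot T(Y)-X\cdot Y-\rho\log\big(J_S(X)J_T(Y)\big)\Big]\Big).\end{aligned}$$
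We have $\mathbb E[X\cdot Y]=\rho n$, so by (4) the bracket has mean at least $b_F\cdot b_G$. Jensen's inequality gives (3). ∎

**Proof of Theorem 1.** Let $h=P_s[f^{1/p}]$, that is,
$$h(y)=(2\pi p)^{-n/2}e^{-\rho^2|y|^2/(2p)}\int f(x)^{1/p}e^{-|x|^2/(2p)}e^{\rho x\cdot y/p}\,dx.\tag{5}$$
In particular, $1/h$ is locally bounded.

Put $q_*=1-e^{2s}=p/(p-1)$ and $g=h^{q_*}\mathbf 1_{\{|y|\le R\}}$. Then $g$ is bounded and $g^{1/p}h=g$. Since $f\gamma$ is centered, (2) and (3) give
$$\Big(\int g\,d\gamma\Big)^p\ge\int f\,d\gamma\int g\,d\gamma,$$
which also holds trivially if $g=0$ a.e. Thus $(\int g\,d\gamma)^{1-p}\le(\int f\,d\gamma)^{-1}$. Letting $R\to\infty$ proves (1) for $q=q_*$.

For $q_*<q<0$, Jensen's inequality gives $\|h\|_q\ge\|h\|_{q_*}$, strictly unless $h$ is constant a.e. This proves (1), and shows that equality forces $h$ to equal a finite constant a.e.

Whenever $h$ is finite a.e., the Laplace transform in (5) is finite everywhere, since its domain is convex. It is then continuous and determines $f$ a.e. Hence equality forces $f$ to be constant a.e. Conversely, constants give equality. ∎

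**Remark (Santaló's inequality follows).** Let $F$ be as in the Proposition, with $b_F=0$, and suppose that $F(x)G(y)\le e^{-x\cdot y}$. By truncation, assume that $G$ is bounded with compact support.

For $G_\rho=G(\cdot/\rho)$ we have $F(x)G_\rho(y)e^{\rho x\cdot y}\le(F(x)G_\rho(y))^p$. So by (3), the number $M=\rho^n\int F\int G$ satisfies $M\le(C_\rho M)^p$. This gives $M\le(2\pi)^np^{-np/(2\rho^2)}$. Letting $\rho\to1$ yields $\int F\int G\le(2\pi)^n$.

## 3. Proof of Theorem 2

Keep the notation of Section 2. When $b_G=0$, inequality (3) holds for every measurable $F\ge0$, by truncation. Suppose that $g\gamma$ has barycenter $c$. Apply (3) to
$$F(x)=\big(f\gamma e^{\rho c\,\cdot}\big)(x-pc/\rho),\qquad G(y)=(g\gamma)(y+c).$$
After translating the variables back, this reads
$$\Big(\int g^{1/p}h\,e^{c\cdot(y-c)}\,d\gamma(y)\Big)^p\ \ge\ \int g\,d\gamma\int fe^{\rho c\cdot x}\,d\gamma.\tag{6}$$

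Take $g=h^{-p}$. If $g=0$ a.e., then $\|h\|_{-p}=\infty$ and the theorem holds with strict inequality. Otherwise, restricting the integral in (5) to a large ball shows that $g\gamma\le Ce^{-p|y|^2/2+C|y|}$. So $g\gamma$ has a barycenter $c$.

Since $g^{1/p}h=\mathbf 1_{\{h<\infty\}}$, the left side of (6) is at most $e^{-p|c|^2/2}$. Therefore
$$\|h\|_{-p}^p=\Big(\int g\,d\gamma\Big)^{-1}\ge e^{p|c|^2/2}\int fe^{\rho c\cdot x}\,d\gamma=e^{|c|^2/2}\int f(x+\rho c)\,d\gamma(x),$$
which proves the inequality.

Suppose equality holds in the theorem. Then $h<\infty$ a.e., so $h$ is finite, positive and continuous. Also, $g=h^{-p}$ gives equality in (6), so it minimizes the left side among functions with the same mass and barycenter.

Perturb $g$ by continuous compactly supported functions orthogonal to $1,y_1,\dots,y_n$ in $L^2(\gamma)$. The first variation vanishes, so
$$g^{1/p-1}h\,e^{c\cdot y}=h^pe^{c\cdot y}$$
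is affine. Being positive, it is constant. Thus $h$ is a multiple of $e^{-c\cdot y/p}$. Since $h$ determines $f$, the function $f$ is a multiple of $e^{-c\cdot x/\rho}$.

Conversely, for $f=e^{b\cdot x}$ both sides of the theorem equal $e^{p|b|^2/2}$, the infimum being attained at $c=-\rho b$. ∎

## 4. Proof of Theorem 3

We use two classical results.

- **Variance inequality** [BL, Theorem 4.1]. Let $\mu=e^{-V}dx$ be a probability measure with $V\in C^2$ and $\nabla^2V>0$. Then $\operatorname{Var}_\mu\phi\le\int(\nabla^2V)^{-1}\nabla\phi\cdot\nabla\phi\,d\mu$ for $\phi\in C^1\cap L^2(\mu)$.
- **Maximum principle** [J, Chapter 7, §1]. Let $W$ be continuous on $[0,1]\times\mathbb R^n$ and $C^{1,2}$ for $0<t<1$. If $2\partial_tW\le\Delta W$, $W\le Ce^{C|x|^2}$ and $W(0,\cdot)=0$, then $W\le0$.

**Smoothing.** Let $0\le\alpha\le a$, and suppose that $u-\frac\alpha2|x|^2$ and $\frac a2|x|^2-u$ are convex. Then $u_\varepsilon=\mathbb Eu(\cdot+\sqrt\varepsilon Z)$ is smooth. Averaging preserves both convexity conditions, and Jensen's inequality applies to both, so
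$$\alpha I\le\nabla^2u_\varepsilon\le aI,\qquad u\le u_\varepsilon\le u+na\varepsilon/2.\tag{7}$$

**The logarithmic heat flow.** Let $u\in C^2$ with $0\le\nabla^2u\le aI$. For $r\ne0$ and $\tau\ge0$ with $r\tau a<1$, put
$$L^r_\tau u(x)=\frac1r\log\mathbb Ee^{ru(x+\sqrt\tau Z)}.$$
For $\tau>0$, let $\langle\cdot\rangle$ and $\operatorname{Cov}$ refer to the probability density proportional to $e^{ru(y)-|y-x|^2/(2\tau)}$. Differentiating $v=L^r_\tau u$ gives
$$\nabla v=\langle\nabla u\rangle,\qquad\nabla^2v=\langle\nabla^2u\rangle+r\operatorname{Cov}(\nabla u),\qquad2\partial_\tau v=\Delta v+r|\nabla v|^2.\tag{8}$$
Apply the variance inequality to the directional derivatives of $u$. With $H=\nabla^2u$, we get
$$0\le\operatorname{Cov}(\nabla u)\le\big\langle\tau H^2(I-r\tau H)^{-1}\big\rangle\le\frac{\tau a^2}{1-r\tau a}I,\tag{9}$$
because $\lambda^2/(1-r\tau\lambda)$ increases on $[0,a]$.

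**The comparison.** Put $u=\frac1p\log f$, $a=\frac1p(1-\frac1\beta)$ and $\theta=1-e^{-2s}$. By (7), we may assume that $u$ is smooth. The hypotheses say that $0\le\nabla^2u\le aI$, $q<1$, and
$$p=\theta+(1-\theta)q,\qquad1-pa=1/\beta>0,\qquad1-\theta a=\beta_{s,p}/\beta>0.$$
For $0\le t\le1$ define
$$v_t=L^1_{\theta t}u,\qquad w_t=L^q_{(1-\theta)t}v_t.$$
By (8) and (9), $0\le\nabla^2v_t\le a_tI$ with $a_t=a/(1-\theta at)$. Moreover,
$$1-q(1-\theta)t\,a_t=\frac{1-pat}{1-\theta at}$$
is bounded below by a positive constant on $[0,1]$.

These bounds give Gaussian domination of the integrands, which justifies the differentiations below. They also show that $w$ and $\nabla w$ are continuous on $[0,1]\times\mathbb R^n$ and that $\nabla^2w$ is bounded. In particular, $w\le C(1+|x|^2)$.

Let $\langle\cdot\rangle$ now refer to the outer integral, the one defining $w_t$. The chain rule and (8) give
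$$\begin{aligned}2\partial_tw&=(1-\theta)\big(\Delta w+q|\nabla w|^2\big)+\theta\big\langle\Delta v+|\nabla v|^2\big\rangle\\&=\Delta w+p|\nabla w|^2+\theta(1-q)\operatorname{tr}\operatorname{Cov}(\nabla v).\end{aligned}$$
By (9), the last term is at most
$$\frac{n\theta(1-q)(1-\theta)a^2t}{(1-\theta at)(1-pat)}=2D'(t),$$
where
$$D(t)=\frac n2\Big[\Big(\frac1q-1\Big)\log(1-\theta at)+\Big(\frac1p-\frac1q\Big)\log(1-pat)\Big].$$
Since $p>0$, the maximum principle applies to
$$W(t,x)=e^{p(w_t(x)-D(t))}-\mathbb Ef(x+\sqrt tZ).$$
At $(t,x)=(1,0)$ it gives
$$\big\|P_s[f^{1/p}]\big\|_q=e^{w_1(0)}\le e^{D(1)}\Big(\int f\,d\gamma\Big)^{1/p},$$
and $e^{D(1)}$ is the stated constant. Equality for $u=\frac a2|x|^2$ follows from the Gaussian integral
$$L^r_\tau\big(\tfrac a2|x|^2\big)=\frac{a|x|^2}{2(1-r\tau a)}-\frac n{2r}\log(1-r\tau a).\qquad∎$$

## 5. Proof of Theorem 4

We integrate over the graph of $\nabla\psi$, as in Berndtsson's version [Be] of Kuperberg's argument [Ku]. We use Minty's coordinate $z=x+\nabla\psi(x)$ on that graph [M].

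The function
$$\frac{|x|^2}{2\kappa}-\psi(x)=\inf_y\Big[\frac{|x-\kappa y|^2}{2\kappa}+\psi^*(y)-\frac\kappa2|y|^2\Big]$$
is convex, since the bracket is jointly convex. Uniform convergence of functions implies uniform convergence of their Legendre transforms. So by (7) we may assume that $\psi$ is smooth, with $\kappa I\le H:=\nabla^2\psi\le\kappa^{-1}I$. Both $\nabla\psi$ and $x+\nabla\psi$ are then diffeomorphisms of $\mathbb R^n$.

Put $m=\sqrt\kappa/(1+\kappa)$. For $\lambda\in[\kappa,1/\kappa]$ we have $\sqrt\lambda\ge m(1+\lambda)$. Also, $x\cdot y\le|x+y|^2/4$. The substitution $y=\nabla\psi(x)$ and Cauchy–Schwarz give
$$\begin{aligned}\Big(\int e^{-\psi}\int e^{-\psi^*}\Big)^{1/2}&=\Big(\int e^{-\psi}\int e^{\psi-x\cdot\nabla\psi}\det H\Big)^{1/2}\\&\ge\int e^{-x\cdot\nabla\psi/2}\sqrt{\det H}\,dx\\&\ge m^n\int e^{-|x+\nabla\psi|^2/8}\det(I+H)\,dx=m^n(8\pi)^{n/2}.\end{aligned}$$
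Squaring proves the functional inequality.

For the body, replace $K$ by $\Lambda^{-1/2}K$. This preserves $|K||K^\circ|$ and reduces the hypothesis to $\Lambda=I$. Take $\psi=\frac12\|\cdot\|_K^2$, so that $\psi^*=\frac12\|\cdot\|_{K^\circ}^2$.

By homogeneity, the Hessian bounds hold everywhere off the origin. They give the required convexity on lines missing the origin, and hence on all lines by continuity. Finally, $\int e^{-\|x\|_K^2/2}dx=(2\pi)^{n/2}|K|/|B_2^n|$, and likewise for $K^\circ$. ∎
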